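# A short proof of local well-posedness for two-front solutions of the generalized SQG equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter, Shu and Zhang proved local existence and uniqueness for two fronts in the generalized SQG equations, for large data when $1<\alpha\le2$ and for small data when $0<\alpha\le1$. We give one elementary proof for all $0<\alpha\le 2$ and all data with disjoint fronts. It rests on a weighted $L^2$ inequality whose weight is an explicit power of $1+f_x^2$. The same inequality gives both the Sobolev bounds and uniqueness.

## 1. Introduction

### The system and the theorem

Let $0<\alpha\le2$ and put

$$
G(\zeta,\eta)=(\zeta^2+\eta^2)^{\alpha/2-1}\quad(\alpha<2),\qquad G(\zeta,\eta)=-\tfrac1{4\pi}\log(\zeta^2+\eta^2)\quad(\alpha=2).
$$

The fronts are the graphs of $h_i+f_i(\cdot,t)$, $i=1,2$, where $h_1-h_2=2h>0$. Write $h_{ij}=h_i-h_j$ and $\eta_{ij}=f_i(x)-f_j(x-\zeta)$. The two-front system of [HSZ, Section 3] is

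$$
\partial_tf_i+v_if_i'+\sum_j\Theta_jL_{ij}f_j
=\sum_j\Theta_j\int_{\mathbb R}\big[G(\zeta,h_{ij}+\eta_{ij})-G(\zeta,h_{ij})\big]\,\partial_x\eta_{ij}\,d\zeta. \tag{1}
$$

Here $v_i,\Theta_i$ are real constants, and $L_{ij}$ is convolution with the derivative of $G(\cdot,h_{ij})$. When $i=j$ and $\alpha\le1$, the kernel $G(\cdot,0)$ is taken as a finite part at $0$; the normalization of the finite part affects only $v_i$.

In [HSZ] the unknowns are called $(\varphi,\psi)$, and the $L_{ij}$ are written as Fourier multipliers $\mathbf L_1\partial_x$ (for $i=j$) and $\mathbf L_2\partial_x$ (for $i\neq j$). Their Euler, SQG and GSQG systems are (1) with particular values of $v_i$.

**Theorem.** *Let $0<\alpha\le2$. Let $s\ge4$ be an integer, or let $s=3$ and $\alpha>1/2$. For all $R,d>0$ there is $T>0$ with the following property. If $f^0\in H^s(\mathbb R;\mathbb R^2)$ satisfies*

$$
\|f^0\|_{H^s}\le R,\qquad 2h+f_1^0-f_2^0\ge d,
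$$

*then (1) has a unique solution $f\in C([0,T];H^s)$ with $f(0)=f^0$, and its fronts remain disjoint. Solutions with two such data satisfy*

$$
\|f(t)-\tilde f(t)\|_{L^2}\le C\|f^0-\tilde f^0\|_{L^2}.
$$

*The constants $T,C$ depend only on $R,d,s$ and the parameters in (1). The same holds backward in time.*

### Earlier work

Hunter, Shu and Zhang [HSZ, Theorems 1.1, 1.2, 1.4] treat three cases separately. For $0<\alpha<1$ and for $\alpha=1$ they assume small data and an integer $s\ge5$. For $1<\alpha\le2$ they allow large data and an integer $s\ge3$. The first two cases use infinite multilinear expansions, Bessel function estimates, the Weyl paradifferential calculus and operator-valued weights. They prove a priori estimates, and refer to general theory for existence and uniqueness. I know of no other proof for (1). The closest methods are the following.

- **One front.** Ai and Avadanei [AA1] simplified the paradifferential analysis for $\alpha=1$, removed the smallness assumption, and reached $s>5/2$. In [AA2] they treat the whole family at lower regularity by paradifferential normal forms. They also obtain continuous dependence in the top norm. Neither their low regularity nor that continuity is claimed here.
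- **Patches.** There are physical-space proofs, beginning with Gancedo [G]; see [CCCGW, CCG, GP, CS]. For $\alpha\le1$ they use a constant-speed parametrization. This introduces a nonlocal tangential velocity, which must be estimated along with an arc-chord quantity.
- **Less singular kernels.** Magaña [M] treats patches for general radial kernels that are locally integrable along the curve, which for gSQG means $\alpha>1$. Ambrose, Hadadifard and Kelliher [AHK] treat periodic layers, mainly for $1<\alpha<2$.

### What is new

The proof below stays in graph coordinates and uses the energy

$$
\int(1+f_x^2)^{-s-1/2}\,(\partial_x^sf)^2\,dx, \tag{2}
$$

which does not depend on $\alpha$. The whole loss of derivatives is removed by one short computation, Lemma 3. With the weight corresponding to $s=0$, the same lemma controls differences of solutions.

The other tools are integration by parts, Taylor's formula, elementary Sobolev inequalities and the contraction principle. No series expansion, paradifferential calculus or reparametrization is needed. Existence, uniqueness and continuity in time are all proved.

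The Theorem contains the three theorems of [HSZ], as Section 5 checks. For $\alpha\le1$ it also removes their smallness assumptions and lowers $s$.

Several ideas have antecedents. The energy (2) is the leading part of $\int|\partial_\sigma^{s-2}\kappa|^2d\sigma$, where $\kappa$ is curvature and $\sigma$ is arc length, so it is a graph version of Gancedo's choice of parametrization. Slope-dependent weights occur in paradifferential form in [HSZ, AA1, AA2]. Identity (10) is in the spirit of the pointwise identity of Córdoba and Córdoba [CC]. Parabolic regularization and the argument for continuity in time are classical; compare [MB, Chapter 3].

### Notation and standard inequalities

We write $\|\cdot\|_q$ for the $L^q$ norm in $x$, and

$$
y=x-\zeta,\qquad \delta u=u(x)-u(y).
$$

We use interpolation between the spaces $H^m$, the bound $\|u\|_\infty\le\|u\|_{H^1}$, and

$$
\|\delta u\|_q\le|\zeta|\,\|u'\|_q,\qquad \|\delta u\|_\infty\le|\zeta|^{1/2}\|u'\|_2. \tag{3}
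$$

If $\Phi$ is smooth, $m\ge1$ is an integer and $\|u\|_{H^m},\|\tilde u\|_{H^m}\le M$, then

$$
\|\Phi(u)-\Phi(\tilde u)\|_{H^l}\le C(m,M)\,\|\Phi'\|_{C^m[-M,M]}\,\|u-\tilde u\|_{H^l},\qquad l=0,\dots,m. \tag{4}
$$

To see this, write the difference as $(u-\tilde u)\int_0^1\Phi'(\tilde u+\theta(u-\tilde u))\,d\theta$ and use the chain rule and $H^1\subset L^\infty$.

## 2. Reduction to short-range self-interaction

Fix $0<\rho\le\min(1,h)$. Let $\chi$ be smooth, equal to $1$ near $0$, and zero on $[\rho^2,\infty)$. Split $G=k+G_\infty$, where

$$
k(\zeta,\eta)=\chi(\zeta^2+\eta^2)\,G(\zeta,\eta)=:g(\zeta^2+\eta^2).
$$

Then $G_\infty$ is smooth. With $\omega(\zeta)=|\zeta|^{\min(\alpha,1)-1}\mathbf 1_{|\zeta|\le1}$, we have, uniformly in $\eta$,

$$
|\nabla^mk(\zeta,\eta)|\le C_m\,\omega\,|\zeta|^{-1-m}\quad(m\ge0),\qquad |g'(\zeta^2+\eta^2)|\le C\omega\,|\zeta|^{-3}. \tag{5}
$$

The function $\omega$ is integrable. If $\alpha>1/2$, so is $|\zeta|^{-1/2}\omega$. For a scalar function $\phi$, define

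$$
N(\phi)=\int k(\zeta,\delta\phi)\,\delta\phi'\,d\zeta .
$$

**Lemma 1.** *As long as the Euclidean distance between the fronts is at least $\rho$, system (1) is equivalent to*

$$
\partial_tf_i=F_i(f):=\Theta_iN(f_i)+a_i(f)f_i'+b_i(f). \tag{6}
$$

*The maps $a_i,b_i$ are defined for all $f\in H^2$. The function $a_i(0)$ is constant, and $b_i(0)=0$. On each bounded subset of $H^m$, $m\ge2$,*

$$
\|a_i(f)-a_i(\tilde f)\|_{H^l}+\|b_i(f)-b_i(\tilde f)\|_{H^l}\le C\|f-\tilde f\|_{H^l},\qquad l=0,\dots,m, \tag{7}
$$

*and $F$ is Lipschitz from $H^m$ to $H^{m-2}$.*

*Proof.* Insert $G=k+G_\infty$ in both the linear and the nonlinear terms of (1).

For $i\ne j$ the kernel $k$ contributes nothing, since it is evaluated at points of length at least $\rho$. Its contribution to $L_{ii}f_i$ is

$$
cf_i'-\int k(\zeta,0)\,\delta f_i'\,d\zeta,\qquad c=\mathrm{p.f.}\!\int k(\zeta,0)\,d\zeta .
$$

Thus its total contribution to $\partial_tf_i$ is $\Theta_i(N(f_i)-cf_i')$.

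The linear terms with $G_\infty$ are convolutions with $\partial_\zeta G_\infty(\cdot,h_{ij})$. This function is integrable if $\alpha<2$. If $\alpha=2$, it differs by an integrable function from $-\zeta/(2\pi(1+\zeta^2))$, whose Fourier transform is bounded. These terms are therefore bounded on every $H^l$, and we put them in $b_i$.

For the nonlinear terms, set

$$
S(\zeta,\eta)=G_\infty(\zeta,h_{ij}+\eta)-G_\infty(\zeta,h_{ij}),\qquad \tilde S(\zeta,\eta)=\int_0^\eta\partial_\zeta S(\zeta,\tau)\,d\tau .
$$

Both functions vanish at $\eta=0$. For bounded $\eta$, they and all their $\eta$-derivatives are $O((1+\zeta^2)^{-1})$, because $\partial_\eta G$ is a constant multiple of $\eta(\zeta^2+\eta^2)^{\alpha/2-2}$. Since $\partial_x\eta_{ij}=f_i'(x)-\partial_\zeta\eta_{ij}$, integration by parts gives

$$
\int S(\zeta,\eta_{ij})\,\partial_x\eta_{ij}\,d\zeta=f_i'\int S(\zeta,\eta_{ij})\,d\zeta+\int\tilde S(\zeta,\eta_{ij})\,d\zeta .
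$$

We put the coefficients of $f_i'$, including the constant $-v_i-c\Theta_i$, in $a_i$, and the remaining terms in $b_i$. Applying (4) for each $\zeta$ and integrating proves (7).

Finally,

$$
N(\phi)=\partial_x\int\Phi_\zeta(\delta\phi/\zeta)\,d\zeta,\qquad \Phi_\zeta(q)=\int_0^{\zeta q}k(\zeta,\eta)\,d\eta .
$$

By (5), each derivative of $\Phi_\zeta$ is $O(\omega(\zeta))$. Also $\|\delta\phi/\zeta\|_{H^{m-1}}\le\|\phi\|_{H^m}$. Hence (4) shows that $N:H^m\to H^{m-2}$ is Lipschitz on bounded sets, and so is $F$. ∎

System (6) makes sense without any separation condition. We solve it for arbitrary data and return to (1) at the end.

## 3. The weighted inequality

In this section $s$ is as in the Theorem, $\phi\in\bigcap_mH^m$ and $\|\phi\|_{H^s}\le M$. Constants depend on $\phi$ only through $M$. Put $p=\phi'$ and

$$
K(x,y)=k(\zeta,\delta\phi),\qquad K_1=(\partial_x+\partial_y)K=\partial_\eta k(\zeta,\delta\phi)\,\delta p .
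$$

Both kernels are symmetric in $(x,y)$, and by (5),

$$
|K|+|K_1|\le C\omega/|\zeta|,\qquad |\partial_yK|\le C\omega/\zeta^2. \tag{8}
$$

Define

$$
Au=\int K\,\delta u\,dy,\qquad Bu=\int K_1\,\delta u\,dy,\qquad P_nu=A(u')+nBu .
$$

The operators $A$ and $B$ are symmetric. Differentiating at fixed $\zeta$ gives

$$
(Au)'=P_1u,\qquad\text{and in particular}\qquad N(\phi)'=(Ap)'=P_1p. \tag{9}
$$

The operators $P_n$ govern both top derivatives and differences.

**Lemma 2.**

(a) $\|\partial_x^sN(\phi)-P_{s+1}\partial_x^s\phi\|_2\le C$.

(b) *If $\|\tilde\phi\|_{H^s}\le M$ and $u=\phi-\tilde\phi$, then* $\|N(\phi)-N(\tilde\phi)-P_1u\|_2\le C\|u\|_2$.

*Proof.* (a) At fixed $\zeta$, the derivative $\partial_x^s[k(\zeta,\delta\phi)\,\delta\phi']$ is a finite sum of terms

$$
\partial_\eta^{m-1}k(\zeta,\delta\phi)\;\delta\phi^{(j_1)}\cdots\delta\phi^{(j_m)},\qquad j_1\ge\dots\ge j_m\ge1,\quad j_1+\dots+j_m=s+1 .
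$$

Those with $j_1\ge s$ add up to $K\,\delta\phi^{(s+1)}+(s+1)K_1\,\delta\phi^{(s)}$, whose integral is $P_{s+1}\partial_x^s\phi$.

In the other terms $j_1\le s-1$, so $\|\delta\phi^{(j_1)}\|_2\le C|\zeta|$. If $j_2\le s-2$, each remaining difference is $O(|\zeta|)$ in $L^\infty$. By (5), the term then has $L^2$ norm at most $C\omega$. The only other possibility is $s=3$ and $j_1=j_2=2$. There the second inequality in (3) gives the bound $C|\zeta|^{-1/2}\omega$. Integrate in $\zeta$.

(b) Suppress the first argument of $k$. The integrand of $N(\phi)-N(\tilde\phi)-P_1u$ is

$$
\big[k(\delta\phi)-k(\delta\tilde\phi)-\partial_\eta k(\delta\phi)\,\delta u\big]\delta p+\big[k(\delta\tilde\phi)-k(\delta\phi)\big]\delta u' .
$$

By Taylor's formula and (5), it is bounded by $C\omega\zeta^{-2}|\delta u|\,(|\delta u|+|\delta u'|)$. Its $L^2$ norm is therefore at most $C\omega|\zeta|^{-1}\|\delta u\|_\infty\|u\|_{H^2}$. By (3) and interpolation, this is bounded by each of

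$$
C\omega\|u\|_{H^2}^2\le C\omega\|u\|_2\|u\|_{H^4},\qquad
C\omega|\zeta|^{-1/2}\|u\|_{H^1}\|u\|_{H^2}\le C\omega|\zeta|^{-1/2}\|u\|_2\|u\|_{H^3}.
$$

Use the first bound if $s\ge4$ and the second if $s=3$, and integrate in $\zeta$. ∎

**Lemma 3.** *Fix $n$. Let $W(z)=(1+z^2)^{1/2-n}$ and $w=W(p)$. For all $u\in H^3$,*

$$
\left|\int\Big(2wu\,P_nu+W'(p)\,N(\phi)'\,u^2\Big)dx\right|\le C\|u\|_2^2 .
$$

*Proof.* We begin with a chain rule for $P_n$. Let $\Phi$ be smooth, let $v$ be bounded in $C^2$, and set

$$
Q(x,y)=\Phi(v(y))-\Phi(v(x))-\Phi'(v(x))\,(v(y)-v(x)).
$$

Then

$$
\Phi'(v(x))\,\delta v-\delta[\Phi(v)]=Q,\qquad \Phi'(v(x))\,\delta v'-\delta[\Phi(v)']=\partial_yQ .
$$

Integration by parts in $y$ gives

$$
\Phi'(v)P_nv-P_n[\Phi(v)]=\int\Lambda_n\,Q\,dy,\qquad \Lambda_n:=nK_1-\partial_yK. \tag{10}
$$

Since $Q=O(\zeta^2)$, (8) shows that the integrand is $O(\omega)$ and that there is no boundary term at $y=x$.

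Apply (10) to $u^2$ with the operator $P_n$, and to $W(p)$ with the operator $P_1$. By (9),

$$
2uP_nu=P_n(u^2)+\int\Lambda_n\,(\delta u)^2dy,\qquad \|W'(p)N(\phi)'-P_1w\|_\infty\le C .
$$

The symmetry of $A$ and $B$, together with (9), gives

$$
\int\big(wP_n(u^2)+u^2P_1w\big)=\int\big((u^2)'Aw+nu^2Bw+u^2(Aw)'\big)=n\int u^2Bw .
$$

Moreover $\|Bw\|_\infty\le C$ by (8). It remains to bound

$$
\iint w(x)\Lambda_n(x,y)(\delta u)^2\,dx\,dy=\frac12\iint\big[w(x)\Lambda_n(x,y)+w(y)\Lambda_n(y,x)\big](\delta u)^2\,dx\,dy. \tag{11}
$$

All these double integrals converge absolutely, by (3) and (8).

Let $q=\delta\phi/\zeta$ and abbreviate $g'=g'(\zeta^2+(\delta\phi)^2)$. Direct differentiation gives

$$
\Lambda_n(x,y)=2g'\zeta\,\big[nq\,\delta p+1+qp(y)\big],\qquad
\Lambda_n(y,x)=2g'\zeta\,\big[nq\,\delta p-1-qp(x)\big].
$$

So the bracket in (11) equals $2g'\zeta E$, where

$$
E=(1+qp(x))\,\delta w+\big[n(w(x)+w(y))-w(x)\big]\,q\,\delta p .
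$$

The quantities $\delta p$, $\delta w$ and $q-p(x)$ are $O(|\zeta|)$, and $\delta w=W'(p(x))\,\delta p+O(\zeta^2)$. Hence, with $p=p(x)$,

$$
E=\big[(1+p^2)W'(p)+(2n-1)\,p\,W(p)\big]\,\delta p+O(\zeta^2).
$$

The coefficient of $\delta p$ is zero by the choice of $W$. By (5), the bracket in (11) is therefore $O(\omega)$. Thus (11) is bounded in absolute value by

$$
C\iint\omega(x-y)\,(\delta u)^2\,dx\,dy\le4C\|\omega\|_{L^1}\|u\|_2^2. \qquad ∎
$$

## 4. Proof of the Theorem

### Step 1. Regularization and the energy inequality

For $0<\varepsilon\le1$, consider

$$
\partial_tf^\varepsilon+\varepsilon\partial_x^4f^\varepsilon=F(f^\varepsilon),\qquad f^\varepsilon(0)=f^0. \tag{12}
$$

By Lemma 1, $F$ loses two derivatives. The semigroup gains three, with an integrable singularity:

$$
\|e^{-\varepsilon t\partial_x^4}\|_{H^m\to H^{m+3}}\le C_\varepsilon t^{-3/4},\qquad 0<t\le1 .
$$

Duhamel's formula and the contraction principle give a solution, continuous in $H^s$, which persists as long as its $H^s$ norm stays bounded. Repeated use of the same formula shows that for $t>0$ it is $C^1$ in time with values in every $H^m$.

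Work on an interval $[0,\tau]$, $\tau\le1$, on which $\|f^\varepsilon\|_{H^s}\le M$. Constants may depend on $M$ but not on $\varepsilon$. Fix $i$ and write

$$
\phi=f_i^\varepsilon,\qquad a=a_i(f^\varepsilon),\qquad b=b_i(f^\varepsilon).
$$

Define $p,P_n,W,w$ from $\phi$ as in Section 3. Then $w$ is bounded above and below by positive constants, and

$$
\partial_tw=W'(p)\big[\Theta_iN(\phi)'+(ap+b)'-\varepsilon\partial_x^4p\big].
$$

Suppose that, for $t>0$, $u$ is $C^1$ in time with values in $L^2$, that $u(t)\in H^3$, and that

$$
\partial_tu=\Theta_iP_nu+au'+r. \tag{13}
$$

We have $2\int wauu'=-\int(wa)'u^2$. Both $(wa)'$ and $(ap+b)'$ are bounded, by (7) and $s\ge3$. Lemma 3 therefore gives

$$
\frac d{dt}\int wu^2\le C\|u\|_2^2+2\int wur-\varepsilon\int W'(p)\,u^2\,\partial_x^4p. \tag{14}
$$

### Step 2. Uniform bounds

Take $u=\partial_x^s\phi$ and $n=s+1$, so that $\int wu^2$ is the energy (2). By Lemma 2(a), (7) and Leibniz's rule, (13) holds with

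$$
r=r_0-\varepsilon\partial_x^4u,\qquad \|r_0\|_2\le C .
$$

The terms containing $\varepsilon$ in (14) equal $\varepsilon$ times

$$
-2\int w(u'')^2-2\int(2w'u'+w''u)\,u''-\int W'(p)\,u^2\,\partial_x^4p. \tag{15}
$$

Put $X=\|u''\|_2$. Since $s\ge3$,

$$
\|w'\|_\infty+\|w''\|_2+\|u\|_2\le C,\qquad \|u\|_{H^1}\le C(1+X)^{1/2},\qquad \|\partial_x^4p\|_2\le C(1+X).
$$

So (15) is at most $-C^{-1}X^2+C(1+X)^{3/2}$, which is bounded above. We conclude that

$$
\frac d{dt}\int wu^2\le C. \tag{16}
$$

Equation (12) also bounds $\partial_tf^\varepsilon$ in $H^{s-4}$. By interpolation,

$$
\|f^\varepsilon(t)-f^0\|_{H^{s-1}}\le Ct^{1/4}, \tag{17}
$$

and in particular $\|w(t)-w(0)\|_\infty\le Ct^{1/4}$. Introduce the time-independent Hilbert norm

$$
\|z\|_*^2=\sum_i\int\Big(z_i^2+\big(1+(\partial_xf_i^0)^2\big)^{-s-1/2}(\partial_x^sz_i)^2\Big)dx .
$$

It satisfies $\|z\|_*\le\|z\|_{H^s}\le\lambda\|z\|_*$, where $\lambda$ depends only on $R$ and $s$. From (16) and (17),

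$$
\|f^\varepsilon(t)\|_*^2\le\|f^0\|_*^2+C(M)\,t^{1/4}. \tag{18}
$$

Choose $M=3\lambda R$, and then $T\le1$ with $C(M)T^{1/4}\le3R^2$. For $t\le T$, inequality (18) improves the bound $M$ to $2\lambda R$. By continuity, every $f^\varepsilon$ exists on $[0,T]$ and satisfies $\|f^\varepsilon\|_{H^s}\le M$ there.

### Step 3. Convergence and uniqueness

Let $\tilde f$ be either a solution of (12) with parameter $\tilde\varepsilon\in(0,1]$, or a solution of (6) in the class

$$
\mathcal X=C([0,T];H^{s-1})\cap L^\infty([0,T];H^s).
$$

In the second case put $\tilde\varepsilon=0$; Lemma 1 shows that $\tilde f\in C^1([0,T];L^2)$. We allow $\tilde f(0)\neq f^0$, and constants may now also depend on $\sup_t\|\tilde f\|_{H^s}$. The argument applies equally on any shorter interval $[0,T']$.

Take $u=f_i^\varepsilon-\tilde f_i$ and $n=1$. By Lemma 2(b) and (7) with $l=0$, (13) holds with

$$
r=r_0-\varepsilon\partial_x^4f_i^\varepsilon+\tilde\varepsilon\partial_x^4\tilde f_i,\qquad \|r_0\|_2\le C\|f^\varepsilon-\tilde f\|_2 .
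$$

The functions $wu$ and $W'(p)u^2$ are bounded in $H^2$. The fourth derivatives of $f_i^\varepsilon$, $\tilde f_i$ and $p$ are bounded in $H^{-2}$. Hence the terms in (14) containing $\varepsilon$ or $\tilde\varepsilon$ are $O(\varepsilon+\tilde\varepsilon)$. Summing over $i$ and applying Gronwall's inequality gives

$$
\sup_{[0,T]}\|f^\varepsilon-\tilde f\|_2^2\le C\big(\|f^0-\tilde f(0)\|_2^2+\varepsilon+\tilde\varepsilon\big). \tag{19}
$$

Taking $\tilde f=f^{\tilde\varepsilon}$ shows that $f^\varepsilon$ is Cauchy in $C([0,T];L^2)$ as $\varepsilon\to0$. By interpolation it converges in $C([0,T];H^{s-1})$ to some $f\in\mathcal X$. Lemma 1 with $m=s-1$ shows that $f$ solves (6). The limit inherits (17) and (18).

Letting $\varepsilon\to0$ in (19) with $\tilde\varepsilon=0$ proves uniqueness in $\mathcal X$ and the $L^2$ Lipschitz estimate.

### Step 4. Continuity in $H^s$

Every element of $\mathcal X$ is weakly continuous in $H^s$. By (18),

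$$
\limsup_{t\downarrow0}\|f(t)\|_*\le\|f^0\|_* .
$$

Since $\|\cdot\|_*$ is a Hilbert norm, $f(t)\to f^0$ strongly in $H^s$. Restarting from $f(t_0)$ and using uniqueness in $\mathcal X$ gives right continuity at every $t_0<T$.

Time reversal replaces $(\Theta_i,a_i,b_i)$ by their negatives, and Steps 1–3 never used their signs. This gives left continuity, as well as the solution for negative times.

### Step 5. Return to (1)

Since $\|\partial_xf_2^0\|_\infty\le R$,

$$
d\le R|x-y|+|2h+f_1^0(x)-f_2^0(y)|\qquad\text{for all }x,y .
$$

So the initial fronts are at distance at least $d/(1+R)$. Carry out the construction with

$$
\rho=\min\Big\{1,\;h,\;\frac d{2(1+R)}\Big\}.
$$

By (17), we can decrease $T$, uniformly over the admissible data, so that each front moves vertically by at most $\rho/4$. The distance between the fronts then stays at least $3\rho/2$, and $f$ solves (1) by Lemma 1.

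Any other solution of (1) with the same data that is continuous in $H^s$ solves (6) until the distance between its fronts first reaches $\rho$. It equals $f$ up to that time by Step 3. So that distance never reaches $\rho$ on $[0,T]$, and the two solutions coincide. ∎

## 5. The three theorems of Hunter, Shu and Zhang

It remains to check that their hypotheses supply a lower bound $d$ for the gap $2h+\varphi_0-\psi_0$.

**Theorem 1.1 of [HSZ]** ($0<\alpha<1$, $s\ge5$). Condition (ii) there is the convergence of a series with nonnegative terms, involving a constant $\tilde C>1$. Its terms with $\ell=0$ and $m\in\{0,2n\}$ force

$$
\|\varphi_0\|_\infty,\ \|\psi_0\|_\infty\le h\,\tilde C^{-1/2}.
$$

So we may take $d=2h(1-\tilde C^{-1/2})$. Condition (i) is not needed.

**Theorem 1.2 of [HSZ]** ($\alpha=1$, $s\ge5$). The assertion is that the result holds for some constant $\tilde C=\tilde C(s,h)>1$. The coefficients in condition (ii) satisfy $|c_n|=4^{-n}\binom{2n}n$, so $|c_n|^{1/n}\to1$. That condition therefore forces

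$$
\|\varphi_0\|_\infty,\ \|\psi_0\|_\infty\le\tilde C^{-1/2}.
$$

Every $\tilde C>\max(1,h^{-2})$ works, with $d=2(h-\tilde C^{-1/2})$. Again condition (i) is not needed.

**Theorem 1.4 of [HSZ]** ($1<\alpha\le2$, $s\ge3$). The gap is assumed positive. It is continuous and tends to $2h$ at infinity, so we may take

$$
d=\big\|(2h+\varphi_0-\psi_0)^{-1}\big\|_\infty^{-1}>0 .
$$

The printed statement lists $\|2h-\psi_0+\varphi_0\|_\infty$ among the quantities on which $T$ depends. Its proof uses the supremum of a negative power of the gap, namely the constant $M$ in [HSZ, Section 7]. I therefore read the printed quantity as a misprint for the norm of the reciprocal. A lifespan that is uniform as the gap closes is proved neither there nor here.

## References

[AA1] A. Ai and O.-N. Avadanei, *Well-posedness for the surface quasi-geostrophic front equation*, arXiv:2212.00117.

[AA2] A. Ai and O.-N. Avadanei, *Low regularity well-posedness for the generalized surface quasigeostrophic front equation*, Pure Appl. Anal. 8 (2026), 271–329; arXiv:2311.07551.

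[AHK] D. M. Ambrose, F. Hadadifard and J. P. Kelliher, *Horizontally periodic generalized surface quasigeostrophic patches and layers*, preprint, 2025.

[CC] A. Córdoba and D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004).

[CCCGW] D. Chae, P. Constantin, D. Córdoba, F. Gancedo and J. Wu, *Generalized surface quasi-geostrophic equations with singular velocities*, Comm. Pure Appl. Math. 65 (2012); arXiv:1101.3537.

[CCG] A. Córdoba, D. Córdoba and F. Gancedo, *Uniqueness for SQG patch solutions*, arXiv:1605.06663.

[CS] S. Chen and Y. Sun, *On SQG patches with $H^2$ regularity*, arXiv:2611.31923.

[G] F. Gancedo, *Existence for the $\alpha$-patch model and the QG sharp front in Sobolev spaces*, Adv. Math. 217 (2008).

[GP] F. Gancedo and N. Patel, *On the local existence and blow-up for generalized SQG patches*, arXiv:1811.00530.

[HSZ] J. K. Hunter, J. Shu and Q. Zhang, *Two-front solutions of the SQG equation and its generalizations*, Commun. Math. Sci. 18 (2020); arXiv:1904.13380.

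[M] M. Magaña, *Unified theory for regularity persistence of vortex patch boundaries*, arXiv:2608.02033.

[MB] A. J. Majda and A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.
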